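\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Projective smoothing without vanishing]{Projective smoothing of simple normal crossing varieties without vanishing of obstruction spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

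\begin{abstract}
Bangere, Gallego and Mukherjee constructed smoothable unions $V=Y\cup_DY_2\subset\PP^N$ of a Fano variety $Y$ and a deformation of it, meeting along a divisor $D$. Their hypotheses force $H^1(\cN_Y(-D))=0$. We show that existence and smoothing need no such vanishing. When $\cO_Y(1)(-D)$ is base point free, we determine exactly when such a union exists. For the statements about deformations of $V$, we replace the vanishing by the local constancy of $h^0(\cN_Y(-D))$, which holds for the general member of every family. An example on a Fano threefold shows that this condition cannot be omitted. The main tool is an unobstructedness theorem for double covers pulled back from quadrics. It implies that, on a general smooth member of any generically reduced component of a Hilbert scheme of $\PP^N$, every embedded ribbon with conormal bundle $\cO(-k)$, $k\geq1$, is smoothable.
\end{abstract}

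\maketitle

\section{Introduction}

A projective variety can often be understood by degenerating it to a union of two simpler ones. The model is the degeneration of $K3$ surfaces to unions of two scrolls \cite{CLM}. Bangere, Gallego and Mukherjee \cite{BGM} studied higher dimensional analogues with Fano components.

We work over $\CC$. Let $Y\subsetneq\PP^N$ be a smooth connected variety of dimension $d$, with hyperplane bundle $H$ and normal bundle $\cN_Y$. Let $D\subset Y$ be a nonempty smooth divisor and put $L=\cO_Y(-D)$. Let $\cF_D$ be the scheme of smooth subvarieties of $\PP^N$ that contain $D$ and have the Hilbert polynomial of $Y$. We write $\cF_{D,Y}$ for an irreducible component of $\cF_D$ through $[Y]$. Call $Y_2\in\cF_D$ \emph{admissible} if $Y\cap Y_2=D$ as schemes. This is an open condition, and it makes $V=Y\cup_DY_2$ a simple normal crossing variety. There are three natural questions.
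\begin{itemize}
\item[(1)] When does an admissible $Y_2\in\cF_{D,Y}$ exist?
\item[(2)] Is $V$ smoothable inside $\PP^N$?
\item[(3)] Are the Hilbert scheme and its locus of locally trivial deformations smooth at $[V]$?
\end{itemize}

The main theorem of \cite{BGM} gives existence and positive answers to (2) and (3) in the following situation. The variety $Y$ is a linearly normal Fano variety with $d\geq3$, the divisor $D$ is ample, $|2D|$ has a smooth member, and:
\begin{itemize}
\item[(a)] $H\otimes L$ is base point free;
\item[(b)] $N\geq2d+1$;
\item[(c)] either $-K_Y-D$ is ample; or $L=\omega_Y$, with $h^{1,1}(Y)=1$ if $d=3$ and $h^{1,d-2}(Y)=0$ if $d\geq4$; or $K_Y+D$ is ample, $H^1(H\otimes L)=0$ and $Y$ satisfies Bott vanishing.
\end{itemize}
Hypothesis (c) makes the obstruction space $H^1(\cN_Y\otimes L)$ vanish \cite[proof of Theorem 3.2]{BGM}.

In this article that space may be nonzero. If $Y$ is Fano, $L$ extends uniquely to a line bundle $L'$ on each small deformation $Y'$ of $Y$. We use the condition
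\begin{equation}\tag{C}
h^0(\cN_{Y'}\otimes L')=h^0(\cN_Y\otimes L)\quad\text{for all }Y'\subset\PP^N\text{ close to }Y.
\end{equation}
By semicontinuity, \emph{a general small deformation of any given $(Y,L)$ satisfies} (C).

As in \cite{BGM}, the unions are studied together with ribbons. A \emph{ribbon} on $Y$ with conormal bundle $L$ is a square zero thickening of $Y$ whose ideal is the line bundle $L$ \cite{BE}. The ribbons inside $\PP^N$ are given by the nowhere vanishing sections $\zeta$ of $\cN_Y\otimes L$: the ideal of the ribbon is the kernel of $\zeta\colon\mathcal I_Y\to L$.

\begin{theorem}\label{main}
Let $Y\subset\PP^N$ be a smooth Fano variety of dimension $d\geq3$. Let $D$ be a smooth ample divisor such that $|2D|$ has a smooth member.
\begin{itemize}
\item[(1)] Suppose that $H\otimes L$ is base point free. Some $\cF_{D,Y}$ has an admissible point if and only if $c_{N-d}(\cN_Y\otimes L)=0$, which is automatic for $N\geq2d+1$. In that case $Y_2$ can be chosen so that $V$ is smoothable in $\PP^N$. The smooth fibres are Fano, Calabi--Yau or canonically polarized if $K_Y+D$ is antiample, trivial or ample, respectively.
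\item[(2)] Suppose that \textup{(C)} holds. Then $\cF_D$ is smooth at $[Y]$. For a general admissible $Y_2\in\cF_{D,Y}$, the locally trivial deformations of $V$ in $\PP^N$ are unobstructed. They are exactly the unions $Y_1'\cup_{D'}Y_2'$ obtained by deforming $Y\supset D\subset Y_2$.
\item[(3)] Suppose that \textup{(C)} holds and that $|D|$ is base point free. Then $V$ is smoothable in $\PP^N$ for every admissible $Y_2\in\cF_{D,Y}$. So is every ribbon on $Y$ in $\PP^N$ with conormal bundle $L$.
\item[(4)] Suppose that one of the following holds:
\begin{itemize}
\item[(i)] \textup{(C)} holds and $\Sym^2H^0(L^{-1})\to H^0(L^{-2})$ is surjective;
\item[(ii)] $L=\omega_Y$;
\item[(iii)] $H^1(\cN_Y\otimes L)=0$.
\end{itemize}
Then the conclusions of \textup{(2)} and \textup{(3)} hold. The Hilbert scheme is smooth at each ribbon in \textup{(3)} and at the general $V$ in \textup{(2)}. At such a $V$, the smooth locus of locally trivial deformations has codimension $h^0(L^{-2}|_D)$.
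\item[(5)] Conversely, let $V$ be one of the unions constructed for \textup{(1)}. If its locally trivial deformations in $\PP^N$ are unobstructed, or if its Hilbert point is smooth, then \textup{(C)} holds.
\end{itemize}
\end{theorem}

Parts (1) and (4)(iii) contain \cite[Theorem 1.1]{BGM}, whose last assertion we read as a statement about locally trivial families. Part (1) deletes (c) and replaces (b) by a necessary and sufficient condition. Its proof does not use that $Y$ is Fano or that $D$ is ample. Parts (2)--(4) use neither (a) nor (b).

For nondegenerate $Y$, the bound (b) is sharp if $H\otimes L$ is big and base point free. Under (a) alone one needs $N\geq\frac32d+2$, and equality is attained exactly on the Severi varieties (Corollary \ref{bounds}).

Parts (3) and (4)(i) come from the following result, which assumes no vanishing of cohomology.

\begin{theorem}[see Theorem \ref{quadric} and Corollary \ref{smoothing}]\label{introribbon}
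Let $W$ be a smooth projective variety with a base point free line bundle $\cO_W(1)$, and let $Y\subset W$ be a smooth subvariety. Suppose that $\Hilb(W)$ is smooth at $[Y]$ and that $h^0(\cN_{Y'/W}(-1))$ is constant for $Y'$ near $Y$. Then every ribbon on $Y$ in $W$ with conormal bundle $\cO_Y(-1)$ is smoothable in $W$.
\end{theorem}

The strategy is to deform a double cover $w^2=b$ of $Y$ in the direction of a given section $\zeta$ of $\cN_{Y/W}(-1)$.
\begin{itemize}
\item[(A)] Each section $u$ of $\cO_W(1)$ gives a vector field $u\zeta$ on the Hilbert scheme. Its flow fixes the part of $Y$ where $u=0$.
\item[(B)] Where $u\neq0$, we move $Y$ along this flow for time $tw/u$. The results for different $u$ disagree by elements of a sheaf of free Lie algebras on a projective space.
\item[(C$'$)] We enlarge that sheaf until its graded pieces are $1$-regular in the sense of Castelnuovo and Mumford. The local deformations can then be corrected and glued to all orders.
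\end{itemize}

For threefolds, Theorem \ref{main} gives the following.

\begin{corollary}[see Corollaries \ref{CY} and \ref{gentype}]
Let $Y$ be a smooth Fano threefold with $-K_Y$ very ample. In the anticanonical embedding, unions $Y\cup_DY_2$ along a $K3$ surface $D\in|-K_Y|$, with $Y_2\in\cF_{D,Y}$, exist if and only if $(-K_Y)^3\geq10$. All of them can be smoothed to Calabi--Yau threefolds. In the bi-anticanonical embedding there is always a union along a surface $D\in|-2K_Y|$ that can be smoothed to canonically polarized threefolds.
\end{corollary}

The corresponding results of \cite{BGM} require Picard number one and Bott vanishing, respectively.

One might hope to delete (c) from all of \cite[Theorem 1.1]{BGM}. This is impossible. Theorem \ref{example} gives a Fano threefold satisfying all the other hypotheses for which every $V$ has obstructed locally trivial deformations. We do not know whether base point freeness in (3), or surjectivity in (4)(i), can be dropped.

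We now compare with other earlier work. Abstract smoothings of Fano and Calabi--Yau normal crossing varieties were constructed in \cite{Fr,KN,Tz,FFR}. In particular, \cite{FFR} gives abstract smoothability in the Calabi--Yau case when $T^1_V$ is globally generated. These methods do not apply when $K_V$ is ample. Smoothing a ribbon by deforming a double cover is an idea of Fong \cite{Fo}, developed by Gonz\'alez \cite{Go} and by Gallego, Gonz\'alez and Purnaprajna \cite{GGP}. That method needs a given first order deformation of the cover to extend, which is what we prove here. First order deformations of double covers are described in \cite{CvS}. The link between ribbons and the unions $V$ is due to \cite{BGM}. Calabi--Yau ribbons on Fano threefolds of Picard number one were studied further in \cite{BM}.

Section \ref{general} contains the results valid for arbitrary $Y$. Section \ref{fano} proves Theorem \ref{main}. Section \ref{threefolds} treats threefolds and the counterexample.

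\section{Main results}\label{general}

A subscheme is \emph{smoothable} in an ambient variety if its Hilbert point lies in the closure of the locus of smooth subschemes. Chern classes are taken in rational cohomology. We often use that, for a morphism from a proper family, being a closed immersion on a fibre is an open condition on the base.

Let $s\in H^0(L^{-1})$ be an equation of $D$. Let $\mathbb L$ be the total space of $L^{-1}$, and let $w$ be the tautological section of the pull-back of $L^{-1}$ to $\mathbb L$. For $b\in H^0(L^{-2})$ we have the double cover
\[
\pi\colon X_b=\{w^2=b\}\longrightarrow Y,\qquad\pi_*\cO_{X_b}=\cO_Y\oplus Lw .
\]
Thus $X_0$ is the split ribbon, and $X_{s^2}$ consists of two copies of $Y$ glued along $D$.

We begin with the existence question.

\begin{theorem}\label{existence}
Let $Y\subset\PP^N$ be smooth and connected, of codimension $e\geq1$. Suppose that $H\otimes L$ is base point free. The following are equivalent:
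\begin{itemize}
\item[(1)] $c_e(\cN_Y\otimes L)=0$;
\item[(2)] there is a ribbon on $Y$ in $\PP^N$ with conormal bundle $L$;
\item[(3)] some $\cF_{D,Y}$ has an admissible point $Y_2$.
\end{itemize}
If they hold, $Y_2$ can be chosen with $V\cong X_{s^2}$. If moreover $|L^{-2}|$ has a smooth member, this $V$ deforms in $\PP^N$ to smooth double covers $X_b$.
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (3), and blow up $\PP^N$ along $D$. The strict transform of each member of $\cF_{D,Y}$ is isomorphic to that member, and these strict transforms form a smooth family. The strict transform of $Y$ has normal bundle $\cN_Y\otimes L$ \cite[B.6.10]{Fu}. It is homologous to the strict transform of $Y_2$, and disjoint from it because $Y\cap Y_2=D$. The self-intersection formula gives (1).

Assume (1). The Euler sequence gives a surjection $(H\otimes L)^{N+1}\to\cN_Y\otimes L$. Let $\zeta$ be the image of a general $a=(a_0,\dots,a_N)\in H^0(H\otimes L)^{N+1}$. Such images generate $\cN_Y\otimes L$. So the zero locus of $\zeta$ is either empty, or has pure codimension $e$ and represents $c_e(\cN_Y\otimes L)$. A nonempty subvariety has positive degree, so the locus is empty. This proves (2).

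Let $x_0,\dots,x_N\in H^0(H)$ be the coordinates. The formula
\[
\psi=[x_0+wa_0:\dots:x_N+wa_N]
\]
defines a morphism to $\PP^N$ on a neighbourhood of the zero section of $\mathbb L$. It restricts to the inclusion of $Y$, and it induces $\zeta\colon L^{-1}\to\cN_Y$ on normal bundles. Hence it embeds $X_0$. Therefore it embeds
\[
X_{\tau,b}=\{w^2-\tau sw=b\}\cong X_{b+\tau^2s^2/4}
\]
for all $(\tau,b)$ in a Zariski neighbourhood of the origin of $\CC\times H^0(L^{-2})$. These schemes form a flat family.

For $\tau\neq0$, the scheme $X_{\tau,0}$ is the union of the sections $w=0$ and $w=\tau s$, which meet exactly in $D$. Their images are $Y$ and
\[
Y_\tau=[x_0+\tau sa_0:\dots:x_N+\tau sa_N](Y).
\]
The $Y_\tau$ form an irreducible curve in $\cF_D$ through $[Y]$, which proves (3). If $|L^{-2}|$ has a smooth member, the general $X_{\tau,b}$ is smooth.
\end{proof}

We call the unions $V=\psi(X_{\tau,0})$ in this proof \emph{doubles}.

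\begin{corollary}\label{bounds}
In Theorem \ref{existence}, suppose that $Y$ is nondegenerate and $N\leq2d$.
\begin{itemize}
\item[(1)] If the equivalent conditions hold, then $H\otimes L$ is not big and $\operatorname{Sec}Y\neq\PP^N$. Hence $N\geq\frac32d+2$, with equality only if $Y$ is a Severi variety.
\item[(2)] If $L=H^{-1}$, the conditions hold if and only if $\operatorname{Sec}Y\neq\PP^N$. In particular they hold for the four Severi varieties, for which $(d,N)=(2,5),(4,8),(8,14),(16,26)$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $E=\cN_Y\otimes H^{-1}$ and $A=c_1(H\otimes L)$. We have $e\leq d$ and
\[
c_e(\cN_Y\otimes L)H^{d-e}=\sum_{i=0}^ec_i(E)A^{e-i}H^{d-e}.
\]
All terms are nonnegative, since $E$ and $H\otimes L$ are globally generated. If the sum vanishes, then $A^eH^{d-e}=0$, so $A$ is not big. Also $c_e(E)H^{d-e}=0$.

A point of $\PP^N$ defines, up to scalar, a section of $E$. This section vanishes at $y$ exactly when the point lies on the embedded tangent space at $y$. These sections generate $E$. Hence the conditions $c_e(E)H^{d-e}=0$, $c_e(E)=0$ and $\operatorname{Tan}Y\neq\PP^N$ are equivalent. By \cite{FH}, $\dim\operatorname{Tan}Y<2d$ implies $\operatorname{Tan}Y=\operatorname{Sec}Y$. As $N\leq 2d$, these conditions are therefore equivalent to $\operatorname{Sec}Y\neq\PP^N$.

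Zak's theorems \cite{Za} state that a smooth nondegenerate $Y$ with $\operatorname{Sec}Y\neq\PP^N$ has $N\geq\frac32d+2$, with equality exactly for the four Severi varieties.
\end{proof}

We turn to unobstructedness. Let $U$ be a vector space of dimension at least two. Put $P=\operatorname{Proj}\Sym U$, and define $S$ by
\begin{equation}\label{euler}
0\to S\to U\otimes\cO_P\to\cO_P(1)\to0 .
\end{equation}
A coherent sheaf $F$ on $P$ is \emph{$1$-regular} if $H^i(F(1-i))=0$ for all $i\geq1$. Such a sheaf is also $2$-regular, so $H^2(F(-1))=H^2(F)=0$.

The next lemma is the key step. Its proof uses two classical devices: killing cohomology by adjoining free generators, and the grading derivation from the Dynkin--Specht--Wever lemma.

\begin{lemma}\label{lie}
Let $\fK$ be a quasi-coherent sheaf of $\cO_P$-Lie algebras with $H^1(P,\fK)=0$. Every $\cO_P$-linear map $S\to\fK$ extends to a homomorphism $\fk\to\fK$, where $\fk=\bigoplus_{k\geq1}\fk_k$ is a graded sheaf of $\cO_P$-Lie algebras, $\fk_1=S$, and each $\fk_k$ is a $1$-regular vector bundle.
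\end{lemma}

\begin{proof}
\emph{Step 1: Construction.} Put $E_1=S$, and let $\fk^{(1)}$ be the free Lie algebra on $E_1$, placed in degree one. It maps to $\fK$.

Suppose that $\fk^{(k-1)}\to\fK$ has been constructed, and let $F$ be the degree $k$ part of $\fk^{(k-1)}$. Put $E_k=H^1(F)\otimes\cO_P$. Take the extension
\[
0\to F\to F'\to E_k\to0
\]
whose connecting map $H^0(E_k)\to H^1(F)$ is the identity. Then $H^1(F')=0$. Since $\operatorname{Ext}^1(E_k,\fK)=0$, the map $F\to\fK$ extends to $F'$. Let $\fk^{(k)}$ be the Lie algebra generated by $\fk^{(k-1)}$ and by $F'$ in degree $k$, subject only to the identification of the two copies of $F$. It maps to $\fK$.

The extensions split on every affine open set. There $\fk^{(k)}$ is the free Lie algebra on $E_1\oplus\dots\oplus E_k$, with $E_j$ in degree $j$. So its graded pieces are vector bundles, it agrees with $\fk^{(k-1)}$ in degrees below $k$, and its degree $k$ part is $F'$. Let $\fk=\bigcup_k\fk^{(k)}$. Since also $H^1(S)=0$, we have $H^1(\fk_k)=0$ for all $k$.

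\emph{Step 2: $\fk_k$ is a summand of a bundle built from lower degrees.} Let $\mathcal U$ be the enveloping algebra of $\fk$ and $I$ its augmentation ideal. Let $I^{(j)}$ be the right ideal generated by $\fk_1,\dots,\fk_j$. On an affine open set, $\mathcal U$ is the tensor algebra on $\bigoplus E_i$, and
\[
I^{(j)}=\bigoplus_{i\leq j}E_i\otimes\mathcal U .
\]
Two local lifts of $E_j$ to $\fk_j$ differ by a map into $\fk^{(j-1)}\subset I^{(j-1)}$. So the local isomorphisms of right $\mathcal U$-modules $I^{(j)}/I^{(j-1)}\cong E_j\otimes\mathcal U$ glue.

Let $\fk^+=\cO_P\,\partial\oplus\fk$, where $\partial$ has degree zero and $[\partial,x]=kx$ for $x\in\fk_k$. The bracket makes $\fk^+$ a graded left $\mathcal U$-module. Put $C=I\otimes_{\mathcal U}\fk^+$. The filtration of $I$ is locally split, so $C_k$ has a finite filtration with quotients
\begin{equation}\label{pieces}
E_j\otimes\fk^+_{k-j},\qquad1\leq j\leq k .
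\end{equation}
The module structure gives a map $C_k\to\fk_k$. The composite
\[
\fk_k\to C_k\to\fk_k,\qquad x\mapsto x\otimes\partial\mapsto[x,\partial]=-kx
\]
is an isomorphism. So $\fk_k$ is a direct summand of $C_k$.

\emph{Step 3: Regularity.} The sheaf $\fk_0^+=\cO_P$ is $1$-regular. Suppose that $\fk^+_l$ is $1$-regular for all $l<k$. If $F$ is $1$-regular and $i\geq2$, then \eqref{euler} gives an exact sequence
\[
0=H^{i-1}(F(2-i))\to H^i(S\otimes F(1-i))\to U\otimes H^i(F(1-i))=0 .
\]
Each $E_j$ is either $S$ or trivial. So every bundle $G$ in \eqref{pieces} has $H^i(G(1-i))=0$ for $i\geq2$. The same follows for $C_k$ and for its summand $\fk_k$. Step 1 gives the case $i=1$.
\end{proof}

For $b\in\Sym^2U$, let $\pi\colon Q_b\to P$ be the double cover $w^2=b$. It is a possibly singular or nonreduced quadric, with $\pi_*\cO_{Q_b}=\cO_P\oplus\cO_P(-1)w$.

\begin{theorem}\label{quadric}
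Let $W$ be a smooth projective variety with a morphism $W\to P$, and let $\cO_W(1)$ be the pull-back of $\cO_P(1)$. Let $Y\subset W$ be a smooth subvariety. Suppose that $\Hilb(W)$ is smooth at $[Y]$ and that $h^0(\cN_{Y'/W}(-1))$ is constant for $Y'$ near $Y$. Put $W_b=W\times_PQ_b$ and $X_b=Y\times_PQ_b$.
\begin{itemize}
\item[(1)] For every $b\in\Sym^2U$, the scheme $\Hilb(W_b)$ is smooth at $[X_b]$.
\item[(2)] Let $\cH\to\Sym^2U$ be the relative Hilbert scheme of the family $\{W_b\}$. The points $[X_b]$ are smooth points of $\cH$. They lie on one irreducible component $\cH^\circ$, whose general point is a smooth subscheme.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $b$ and write $Q=Q_b$. Since $W_b\to W$ is flat, the tangent space to $\Hilb(W_b)$ at $[X_b]$ is
\begin{equation}\label{tangent}
H^0(\cN_{Y/W})\oplus wH^0(\cN_{Y/W}(-1)).
\end{equation}
We will show that each element $v+w\zeta$ of it is tangent to a formal arc. This proves (1). Indeed, in a minimal presentation of the completed local ring, the leading form of a nonzero relation would otherwise vanish on the whole tangent space.

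\emph{Step 1: A sheaf of Lie algebras on $P$.} Let $M$ be a smooth affine neighbourhood of $[Y]$ in $\Hilb(W)$. Choose it so that the universal family $\cY\subset M\times W$ is smooth over $M$ and $h^0(\cN_{Y'/W}(-1))$ is constant on $M$. Let $\cN$ be the normal bundle of $\cY$, and let $\Theta=H^0(M,T_M)$.

Differentiating the equations of $\cY$ along vector fields of $M$ gives the characteristic map
\[
\kappa\colon\Theta\to H^0(\cY,\cN).
\]
It is bijective, by the universal property of the Hilbert scheme applied to $M\times\operatorname{Spec}\CC[\epsilon]/(\epsilon^2)$.

Let $q\colon M\times W\to P$ be the natural map. The sheaf of $\cO_P$-Lie algebras $\Theta\otimes_\CC\cO_P$ acts by derivations on $\cO_{M\times W}$. Define
\[
\fK=\ker\bigl(\Theta\otimes_\CC\cO_P\xrightarrow{\ \kappa\ }q_*\cN\bigr).
\]
It is quasi-coherent. It consists of the derivations that preserve the ideal of $\cY$, so it is closed under brackets.

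Let $G\subset q_*\cN$ be the image of $\kappa$. Since $\Theta\to H^0(q_*\cN)$ is onto, so is $\Theta\to H^0(G)$. As $H^1(\Theta\otimes\cO_P)=0$, we obtain $H^1(\fK)=0$.

\emph{Step 2: The vector fields.} Choose $\theta\in\Theta$ with value $v$ at $[Y]$. By Grauert's theorem and the constancy of $h^0$, the section $\zeta$ extends to $\tilde\zeta\in H^0(\cY,\cN(-1))$. For $u\in U$ put
\[
\xi_u=\kappa^{-1}(u\tilde\zeta)\in\Theta .
\]
The composite $U\otimes\cO_P\xrightarrow{\xi}\Theta\otimes\cO_P\to q_*\cN$ factors through $\cO_P(1)$. So $\xi$ maps $S$ into $\fK$. Let $\fk\to\fK$ be the extension given by Lemma \ref{lie}. Then
\begin{equation}\label{H2}
H^2(Q,\pi^*\fk_k)=H^2(\fk_k)\oplus H^2(\fk_k(-1))=0\qquad(k\geq1).
\end{equation}

\emph{Step 3: A nonabelian cocycle.} Let $\{u_\alpha\}$ be a basis of $U$. The sets $Q_\alpha=\{u_\alpha\neq0\}$ form an affine cover of $Q$. The section $c_\alpha=u_\alpha\otimes(w/u_\alpha)$ of $U\otimes\cO_Q$ on $Q_\alpha$ maps to $w\in H^0(\cO_Q(1))$. So $c_\beta-c_\alpha$ is a \v Cech $1$-cocycle with values in $\pi^*S$.

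Consider the sheaf of groups $\exp\bigl(\prod_{k\geq1}t^k\pi^*\fk_k\bigr)$, with the Campbell--Hausdorff product. Its truncation modulo $t^{k+1}$ is a central extension, by $\pi^*\fk_k$, of its truncation modulo $t^k$. The obstruction to lifting a cocycle through this extension lies in the group \eqref{H2}. So $\exp(t(c_\beta-c_\alpha))$ lifts to a cocycle to all orders. Its image is a cocycle
\[
g_{\alpha\beta}\in\exp\bigl(t\,(\pi^*\fK)(Q_\alpha\cap Q_\beta)[[t]]\bigr).
\]

Now view $g_{\alpha\beta}$ in the larger sheaf of groups $\exp(t(\Theta\otimes\cO_Q)[[t]])$. The successive quotients of this sheaf are copies of $\Theta\otimes\cO_Q$, and $H^1(\cO_Q)=0$. So any trivialization of the cocycle modulo $t^2$ extends to all orders. We get sections $\gamma_\alpha$ of the larger sheaf on $Q_\alpha$ with
\begin{equation}\label{gamma}
\gamma_\beta=\gamma_\alpha g_{\alpha\beta},\qquad
\gamma_\alpha\equiv1+t\Bigl(\theta+\frac w{u_\alpha}\xi_{u_\alpha}\Bigr)\pmod{t^2}.
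\end{equation}

\emph{Step 4: The arc.} Let $A_n=\CC[t]/(t^n)$. Let $\mathcal I$ be the ideal of the constant family $(\cY\times_PQ)\times\operatorname{Spec}A_n$ in $M\times W_b\times\operatorname{Spec}A_n$. Over $Q_\alpha$, the element $\gamma_\alpha$ is an $A_n$-automorphism of the structure sheaf. The $g_{\alpha\beta}$ preserve $\mathcal I$, by the definition of $\fK$. By \eqref{gamma}, the ideals $\gamma_\alpha(\mathcal I)$ glue to the ideal of a closed subscheme $\mathcal X_n$.

The scheme $\mathcal X_n$ is locally isomorphic to the constant family, so it is flat over $A_n$. Its reduction modulo $t$ is $\cY\times_PQ$, which is flat over $M$. By the fibrewise criterion, $\mathcal X_n$ is flat over $M\times\operatorname{Spec}A_n$.

Restricting to $[Y]\in M$ gives compatible deformations of $X_b\subset W_b$ over all $A_n$. By \eqref{gamma}, their first order term is the restriction to $X_b$ of
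\[
\kappa(\theta)+\frac w{u_\alpha}\,u_\alpha\tilde\zeta,
\]
which is $v+w\zeta$. This proves (1).

\emph{Step 5: Varying $b$.} The dimension $n_0$ of \eqref{tangent} does not depend on $b$. By (1) and generic flatness, $\cH$ has dimension $n_0+\dim\Sym^2U$ at $[X_b]$ for general $b$. By semicontinuity it has at least this dimension at every $[X_b]$. Its tangent space at $[X_b]$ has at most this dimension. So $\cH$ is smooth along the irreducible family $\{[X_b]\}$, which therefore lies on a unique component. The general $X_b$ is smooth by Bertini's theorem.
\end{proof}

We define $\cF_D$, $\cF_{D,Y}$ and admissibility in $W$ as in $\PP^N$.

\begin{corollary}\label{smoothing}
Keep the hypotheses of Theorem \ref{quadric}.
\begin{itemize}
\item[(1)] Every ribbon on $Y$ in $W$ with conormal bundle $\cO_Y(-1)$ is smoothable in $W$.
\item[(2)] Suppose that $s\in U$ cuts out a smooth divisor $D$ on $Y$. Then $Y\cup_DY_2$ is smoothable in $W$ for every admissible $Y_2\in\cF_{D,Y}$.
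\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $[Z]\in\cH^\circ$ and that the projection $Z\to W$ is a closed immersion. The same then holds at the general point of $\cH^\circ$, so the image of $Z$ is smoothable. Also, an irreducible family in $\cH$ that passes through some $[X_b]$ lies in $\cH^\circ$. It suffices to find such a family in each case.

(1) Let the ribbon be given by a surjection $\zeta\colon\mathcal I_Y\to\cO_Y(-1)$. For $\tau\in\CC$, define $Z_\tau\subset W_0$ by the ideal
\[
\{f+gw:\ f\in\mathcal I_Y,\ g\in\cO_W(-1),\ g|_Y=\tau\zeta(f)\}.
\]
The sheaf $\cO_{Z_\tau}$ is an extension of $\cO_Y$ by $\cO_Y(-1)$. So the family is flat, and $Z_0=X_0$. The map $\cO_W\to\cO_{Z_1}$ is surjective with kernel $\ker\zeta$. Hence $Z_1$ projects isomorphically onto the ribbon.

(2) The scheme $W_{s^2}$ consists of two copies $W^\pm$ of $W$ glued along $\{s=0\}$. For any $Y_2\in\cF_{D,Y}$, place $Y$ in $W^+$ and $Y_2$ in $W^-$. They meet in $Y\cap\{s=0\}\cap Y_2=D$. Their union $Z$ fits in the exact sequence
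\[
0\to\cO_Z\to\cO_Y\oplus\cO_{Y_2}\to\cO_D\to0,
\]
so these unions form a flat family over $\cF_{D,Y}$. For $Y_2=Y$ we get $X_{s^2}$. For admissible $Y_2$, the scheme $Z$ projects isomorphically onto $Y\cup_DY_2$.
\end{proof}

Theorem \ref{introribbon} follows from (1), on choosing sections that generate $\cO_W(1)$.

\section{Projective smoothing of unions of Fano varieties}\label{fano}

In this section $Y$ and $D$ are as in Theorem \ref{main}. By Kodaira vanishing, nef line bundles on $Y$ have no higher cohomology, and $H^i(L)=0$ for $i\leq2$. By Nakano vanishing, $H^2(T_Y)=0$. The Euler and normal sequences then give
\begin{equation}\label{van}
H^1(T_{\PP^N}|_Y)=H^1(\cN_Y)=0,\qquad
H^1(T_{\PP^N}|_Y\otimes L)=0\ \text{ if }\ H^1(H\otimes L)=0 .
\end{equation}
The last condition holds if $H\otimes L$ is base point free, and also if $L=\omega_Y$.

Let $\cF$ be the flag Hilbert scheme of pairs $D'\subset Y'\subset\PP^N$. Since $H^1(L^{-1}|_D)=0$, the map $(D',Y')\mapsto Y'$ is smooth at $(D,Y)$. So $\cF$ is smooth there, of dimension
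\[
n_1=h^0(\cN_Y)+h^0(L^{-1})-1 .
\]
Let $\rho\colon\cF\to\Hilb(\PP^N)$ send $(D',Y')$ to $D'$. Let $\cT$ be the fibre product of $\rho$ with itself. It parameterizes triples $Y_1'\supset D'\subset Y_2'$.

\begin{proposition}\label{loctriv}\leavevmode
\begin{itemize}
\item[(1)] If $Y_2$ is admissible, taking unions identifies the deformations of $(Y,D,Y_2)$ in $\cT$ with the locally trivial deformations of $V$ in $\PP^N$.
\item[(2)] If \textup{(C)} holds, then $\cF_D$ is smooth at $[Y]$, and $\cT$ is smooth at $(Y,D,Y)$ of dimension $n_1+h^0(\cN_Y\otimes L)$.
\item[(3)] Let $H\otimes L$ be base point free and let $V=Y\cup_DY_2$ be a double. If $\cT$ is smooth at $(Y,D,Y_2)$, or if $\Hilb(\PP^N)$ is smooth at $[V]$, then \textup{(C)} holds.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Abstract locally trivial deformations of $V$ over an Artin ring are obtained by regluing with exponentials of sections of $T_V=\mathcal Der(\cO_V)$. A section of $T_V$ is a pair of vector fields on $Y$ and $Y_2$ that are tangent to $D$ and agree on it. The same sheaf of Lie algebras governs the deformations of the diagram of smooth varieties $Y\supset D\subset Y_2$. The deformation of $V$ is the pushout of the deformed diagram. So a map from it to $\PP^N$ is the same as a compatible pair of maps from its components.

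(2) The kernel of $d\rho$ at $(D',Y')$ is the tangent space to $\cF_{D'}$ at $[Y']$. This is $H^0(\cN_{Y'}\otimes L')$ \cite[Lemma 2.4]{BGM}. Embed a neighbourhood of $[D]$ in the Hilbert scheme into a complex manifold. By (C), $\rho$ becomes a map of constant rank between manifolds. So it is locally a submersion onto a submanifold, with fibres of dimension $h^0(\cN_Y\otimes L)$. Both claims follow.

(3) We first compute the two tangent spaces. Write $\delta=h^1-h^0$. Since $V\cong X_{s^2}$, separating invariant and anti-invariant vector fields gives
\[
\pi_*T_V=T_Y(-\log D)\oplus(T_Y\otimes L).
\]
Moreover $\delta(T_Y(-\log D))=\delta(T_Y)+h^0(L^{-1})-1$.

We have $(Y_2,\cO(1))\cong(Y,H)$. So the sequence $0\to L\to\cO_V\to\cO_{Y_2}\to0$, the Euler sequence and \eqref{van} give
\[
H^1(T_{\PP^N}|_V)=0,\qquad h^0(T_{\PP^N}|_V)=h^0(T_{\PP^N}|_Y)+h^0(T_{\PP^N}|_Y\otimes L).
\]
The first order locally trivial deformations are the sections of $\cN_V'=T_{\PP^N}|_V/T_V$. Using \eqref{van} again, we find
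\begin{equation}\label{dimlt}
h^0(\cN_V')=h^0(T_{\PP^N}|_V)+\delta(T_V)=n_1+h^0(\cN_Y\otimes L).
\end{equation}

Next, $\cN_V/\cN_V'=T^1_V=L^{-2}|_D$. The embedded deformation $\psi(X_{\tau,\epsilon b})$ maps to $b|_D$ in this quotient, and $H^0(L^{-2})\to H^0(L^{-2}|_D)$ is onto. Hence
\begin{equation}\label{dimall}
h^0(\cN_V)=n_1+h^0(\cN_Y\otimes L)+h^0(L^{-2})-h^0(L^{-1}).
\end{equation}

Now let $(D',Y')$ vary near $(D,Y)$. The sections $a_i$ that define $\psi$ extend, because $H^1(H\otimes L)=0$. So $V$ moves in a family of doubles $V'$, to which \eqref{dimlt} and \eqref{dimall} apply. Every term on their right hand sides is locally constant, except possibly $h^0(\cN_{Y'}\otimes L')$. The dimension of the tangent space is constant near a smooth point, so (C) holds.
\end{proof}

\begin{proposition}\label{free}
Suppose that \textup{(C)} holds and that $|D|$ is base point free. Let $U=H^0(L^{-1})$, let $h\colon Y\to P$ be the induced morphism, and embed $Y$ in $W=\PP^N\times P$ by its graph. Then the hypotheses of Theorem \ref{quadric} hold for the projection $W\to P$, and the conclusion of Theorem \ref{main}\textup{(3)} holds.
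\end{proposition}

\begin{proof}
The Euler sequence of $P$ gives
\[
H^1(h^*T_P)=H^1(h^*T_P\otimes L)=0,\qquad h^0(h^*T_P\otimes L)=\dim U .
\]
There is an exact sequence $0\to h^*T_P\to\cN_{Y/W}\to\cN_Y\to0$. It shows that $H^1(\cN_{Y/W})=0$ and that
\begin{equation}\label{lift}
0\to H^0(h^*T_P\otimes L)\to H^0(\cN_{Y/W}(-1))\to H^0(\cN_Y\otimes L)\to0
\end{equation}
is exact. Nearby subvarieties of $W$ are again graphs, and the same computations apply to them. So (C) gives the hypotheses of Theorem \ref{quadric}.

By \eqref{lift}, a ribbon in $\PP^N$ with conormal bundle $L$ is the isomorphic projection of a ribbon in $W$. The latter is smoothable by Corollary \ref{smoothing}, and the smoothing projects isomorphically near its special fibre.

The obstructions to extending $h$ to a deformation of $Y$ in $\cF_D$, keeping $h|_D$ fixed, lie in $H^1(h^*T_P\otimes L)=0$. So the projection from the scheme $\cF_D$ of $W$ to that of $\PP^N$, which is defined near $[Y]$, is smooth there. A general $Y_2\in\cF_{D,Y}$ therefore lifts to a point of the component through $[Y]$ for $W$. If $Y_2$ is admissible, so is its lift, and the union in $W$ projects isomorphically onto $V$. Thus the general $V$ is smoothable, by Corollary \ref{smoothing}. The admissible unions form an irreducible flat family, and smoothability is a closed condition. So all of them are smoothable.
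\end{proof}

To study the Hilbert scheme itself, we use the stack $\fM$ of proper flat families with a finite morphism to $\PP^N$. It is algebraic and locally of finite type \cite{HR}, and it contains $\Hilb(\PP^N)$ as an open substack. For $\varphi\colon X\to\PP^N$, put $T^i(\varphi)=\operatorname{Ext}^i(L_\varphi,\cO_X)$, where $L_\varphi$ is the cotangent complex. For $i=0,1,2$ these groups give the infinitesimal automorphisms, the first order deformations and an obstruction space \cite{Il}. Passing to a smooth atlas shows that
\begin{equation}\label{stackdim}
\dim_\varphi\fM\leq\dim T^1(\varphi)-\dim T^0(\varphi),
\end{equation}
with equality exactly when $\fM$ is smooth at $\varphi$. Let $\varphi_b$ be the composite $X_b\to Y\subset\PP^N$.

\begin{proposition}\label{stack}
Each of the conditions \textup{(i)--(iii)} of Theorem \ref{main}\textup{(4)} implies \textup{(C)}. Each also implies that $\fM$ is smooth at $\varphi_b$ for every $b\in H^0(L^{-2})$, of dimension
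\[
n_2=h^0(\cN_Y)+h^0(\cN_Y\otimes L)+h^0(L^{-2})-1 .
\]
\end{proposition}

\begin{proof}
In case (iii), (C) follows from cohomology and base change. In case (ii) we have $T_Y\otimes L=\Omega_Y^{d-1}$, and \eqref{van} gives
\[
h^0(\cN_Y\otimes L)=(N+1)h^0(H\otimes\omega_Y)+h^{d-1,1}(Y).
\]
This is locally constant, by Kodaira vanishing and the invariance of Hodge numbers.

\emph{Step 1: It suffices to treat one $b$.} The groups $T^i(\pi)$ of $\pi\colon X_b\to Y$ are the hypercohomology groups of the complex $\pi^*L^{-1}\xrightarrow{2w}\pi^*L^{-2}$, in degrees $0$ and $1$. Its direct image is quasi-isomorphic to $\cO_Y\xrightarrow{b}L^{-2}$. Hence
\[
T^2(\pi)=0,\qquad\dim T^1(\pi)-\dim T^0(\pi)=h^0(L^{-2})-1 .
\]
The transitivity triangle of $X_b\to Y\to\PP^N$ gives $T^0(\varphi_b)=T^0(\pi)$, an exact sequence
\[
0\to T^1(\pi)\to T^1(\varphi_b)\to H^0(\cN_Y)\oplus H^0(\cN_Y\otimes L)\to0,
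\]
and an injection $T^2(\varphi_b)\subset H^1(\cN_Y\otimes L)$.

So the right hand side of \eqref{stackdim} equals $n_2$ for every $b$. The set of $b$ for which $\fM$ is smooth at $\varphi_b$ is open. It equals the set where $\dim_{\varphi_b}\fM\geq n_2$, which is closed. It is therefore enough to find one such $b$.

\emph{Step 2: Cases \textup{(ii)} and \textup{(iii)}.} In case (iii), $T^2(\varphi_b)=0$. In case (ii), choose $b$ with smooth zero locus. Then $X_b$ is smooth with trivial canonical bundle, so it is unobstructed by the Bogomolov--Tian--Todorov theorem. By \eqref{van}, $H^1(\varphi_b^*T_{\PP^N})=0$. So $\varphi_b$ is unobstructed too.

\emph{Step 3: Case \textup{(i)}.} A base point of $|D|$ would be a singular point of every member of $|2D|$. So $|D|$ is base point free. By Proposition \ref{free} and Theorem \ref{quadric}, the scheme $\cH$ for $W=\PP^N\times P$ is smooth at $[X_0]$. We show that every deformation $\varphi_A\colon X_A\to\PP^N$ of $\varphi_0$, over a local Artin ring $(A,\mathfrak m)$, comes from an $A$-point of $\cH$ at $[X_0]$. It then lifts along every small extension, as required.

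Let $B=\pi^*L^{-1}$ on $X_0$. Pushing forward to $Y$ shows that
\[
H^2(\cO_{X_0})=H^1(B)=H^1(B^2)=0 .
\]
So $B$ extends to a line bundle $B_A$, and the sections $u_\alpha$ and $w$ of $B$ extend. Also $H^0(B_A^2)$ is a free $A$-module with reduction $H^0(L^{-2})\oplus wH^0(L^{-1})$. By (i) and Nakayama's lemma, it is generated by the products $u_\alpha u_\beta$ and $wu_\alpha$.

Since $w^2$ vanishes modulo $\mathfrak m$, we can write $w^2=2w\ell(u)+r(u)$, with $\ell\in\mathfrak m\otimes U$ and $r\in\mathfrak m\otimes\Sym^2U$. After replacing $w$ by $w-\ell(u)$, we have $w^2=b_A(u)$ with $b_A\in\mathfrak m\otimes\Sym^2U$. Now $(\varphi_A,u,w)$ defines a morphism $X_A\to W_{b_A}$. It is a closed immersion, because it is one modulo $\mathfrak m$. This is the required point of $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Theorem \ref{existence}, since $\omega_{X_b}=\pi^*(\omega_Y\otimes L^{-1})$. If $L=\omega_Y$, we also have $H^i(\cO_{X_b})=H^i(\cO_Y)\oplus H^i(\omega_Y)=0$ for $0<i<d$. Part (2) follows from Proposition \ref{loctriv}(1),(2) and openness of smoothness. Part (3) is Proposition \ref{free}, and part (5) is Proposition \ref{loctriv}(3).

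For (4), Proposition \ref{stack} gives (C), and hence the conclusion of (2). It also shows that the $\varphi_b$ are smooth points of a single component $\fM^\circ$ of $\fM$. The general point of $\fM^\circ$ has smooth source. So every embedding in $\fM^\circ$ is smoothable in $\PP^N$.

Let a ribbon be given by $\zeta\colon\mathcal I_Y\to L$. Push out the sequence $0\to\mathcal I_Y\to\cO_{\PP^N}\to\cO_Y\to0$ along $\tau\zeta$. This gives a family in $\fM$ over the $\tau$-line. It equals $\varphi_0$ for $\tau=0$, and it is isomorphic to the embedded ribbon for every $\tau\neq0$. So the ribbon is a smooth point of $\fM$ lying on $\fM^\circ$.

For $Y_2\in\cF_{D,Y}$, glue $Y$ and $Y_2$ abstractly along $D$ and map the result to $\PP^N$. This gives a family in $\fM$ over $\cF_{D,Y}$, equal to $\varphi_{s^2}$ at $[Y]$. So every admissible $V$ lies on $\fM^\circ$, and the general one is a smooth point. There the locally trivial locus has codimension
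\[
n_2-n_1-h^0(\cN_Y\otimes L)=h^0(L^{-2})-h^0(L^{-1})=h^0(L^{-2}|_D).\qedhere
\]
\end{proof}

\section{Projective smoothing of unions of Fano threefolds}\label{threefolds}

The first two results should be compared with \cite[Corollaries 4.2 and 4.5]{BGM}. There is no restriction on the Picard number, and Bott vanishing is not assumed.

\begin{corollary}\label{CY}
Let $Y\subset\PP^N$ be a smooth anticanonically embedded Fano threefold, and let $D$ be a smooth hyperplane section. An admissible $Y_2\in\cF_{D,Y}$ exists if and only if $(-K_Y)^3\geq10$. Every such $V=Y\cup_DY_2$ can be smoothed in $\PP^N$ to Calabi--Yau threefolds. At the general one the Hilbert scheme is smooth, and the locally trivial locus is smooth of codimension $2(-K_Y)^3+2$.
\end{corollary}

\begin{proof}
We have $N=\frac12(-K_Y)^3+2$. If $(-K_Y)^3\geq10$, then $N\geq7$. Otherwise $N\leq6<\frac32\cdot3+2$, which Corollary \ref{bounds} excludes. Now apply Theorem \ref{main}(1) and (4)(ii). The smooth fibres are deformations of the Calabi--Yau threefolds $X_b$. The codimension is given by Riemann--Roch on the $K3$ surface $D$.
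\end{proof}

\begin{corollary}\label{gentype}
Let $Y$ be a smooth Fano threefold with $-K_Y$ very ample, and let $n\geq m\geq2$. Embed $Y$ by $|-nK_Y|$, and let $D\in|-mK_Y|$ be smooth. There is a union $V=Y\cup_DY_2$ that can be smoothed in $\PP^N$ to threefolds with ample canonical bundle. If $Y$ is general in its component of the Hilbert scheme, all conclusions of Theorem \ref{main}\textup{(2)--(4)} hold.
\end{corollary}

\begin{proof}
The bundle $H\otimes L=\omega_Y^{m-n}$ is base point free, and
\[
N+1\geq h^0(-2K_Y)=\tfrac52(-K_Y)^3+5\geq8 .
\]
So Theorem \ref{main}(1) applies. A general $Y$ satisfies (C). Since $-K_Y$ is very ample, the anticanonical ring is generated in degree one; this follows from Noether's theorem for the canonical curve sections (see \cite{IP}). So condition (4)(i) holds.
\end{proof}

Finally we show that hypothesis (c) cannot simply be deleted from \cite[Theorem 1.1(3)]{BGM}, whichever $Y_2\in\cF_{D,Y}$ is chosen.

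Let $Z=\PP^1\times\PP^3$, with coordinates $x,y$ and $z_0,\dots,z_3$. Let $f(z_0,\dots,z_3)$ and $g(z_1,z_2,z_3)$ be general cubic forms in the indicated variables. Put
\[
Y=\{F=0\}\subset Z,\qquad F=xf+yg .
\]
Then $Y$ is the blow-up of $\PP^3$ along the smooth curve $f=g=0$. It is a Fano threefold in the Mori--Mukai family 2.4. Embed it in $\PP^{15}$ by $H=\cO_Y(3,1)$. Let $D$ be a general hyperplane section, with equation
\[
s=\sum_{i=0}^3x^iy^{3-i}\ell_i(z).
\]
Hypotheses (a) and (b) hold, and $D$ is very ample.

\begin{theorem}\label{example}
For this $Y$ and $D$, the scheme $\cF_D$ has a unique component through $[Y]$ and is nonreduced at $[Y]$. For every admissible $Y_2\in\cF_{D,Y}$, the union $V$ is smoothable in $\PP^{15}$. However, its locally trivial deformations are obstructed, and its Hilbert point is singular.
\end{theorem}

\begin{proof}
Let $\operatorname{Def}$ be the functor of abstract deformations of $Y$ that keep $D$ fixed. It is governed by the sheaf $T_Y\otimes L$ of vector fields vanishing on $D$. We first show that its hull is $\CC[t]/(t^2)$.

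\emph{Step 1: The tangent space.} Write $\partial_i=\partial/\partial z_i$. The Euler sequence of $\PP^3$ and the K\"unneth formula give $H^0(T_Z|_Y\otimes L)=0$ and
\[
H^1(T_Z|_Y\otimes L)=H^1(T_Z(-3,-1))=H^1(\PP^1,\cO(-3))\otimes\CC^4 .
\]
A basis of \v Cech classes is given by $\partial_i/(x^2y)$ and $\partial_i/(xy^2)$, for $0\leq i\leq3$.

Likewise $\cN_{Y/Z}\otimes L=\cO_Y(-2,2)$ has no sections. Its $H^1$ is identified with the space of quadratic forms in $z$ by taking the coefficient of $1/(xy)$. Hence $H^0(T_Y\otimes L)=0$, and $H^1(T_Y\otimes L)$ is the kernel of
\[
J\colon H^1(T_Z|_Y\otimes L)\to H^1(\cO_Y(-2,2)),\qquad
\frac{\partial_i}{x^2y}\mapsto\partial_if,\quad\frac{\partial_i}{xy^2}\mapsto\partial_ig .
\]

Consider the eight quadratic forms
\[
\partial_0f,\ \partial_1f,\ \partial_2f,\ \partial_3f,\ \partial_1g,\ \partial_2g,\ \partial_3g,\ \ell_0\,\partial_0^2f .
\]
They are linearly independent for $f=\sum z_i^3$, $g=z_1z_2z_3$ and $\ell_0=z_1$. So they are independent for our general choices. It follows that $H^1(T_Y\otimes L)$ is spanned by $\xi=\partial_0/(xy^2)$, and that $\ell_0\,\partial_0^2f\notin\operatorname{im}J$.

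\emph{Step 2: The obstruction.} Let $\mathfrak a\cong T_Z(-3,-1)$ be the sheaf of vector fields on $Z$ that vanish on $\{s=0\}$. Let $\mathfrak b\subset\mathfrak a$ consist of those tangent to $Y$. The surjection $\mathfrak b\to T_Y\otimes L$ has kernel $T_Z(-4,-4)$, which has $H^0=H^1=H^2=0$. So $\mathfrak b$ also governs $\operatorname{Def}$.

An extension of $\xi$ over $\CC[t]/(t^3)$ would therefore be a divisor in a deformation of $Z$ glued by means of $\mathfrak a$, with local equations congruent to $F$ modulo $s$. By the description of $H^1(\mathfrak a)$ in Step 1, this deformation of $Z$ is obtained by gluing $\{x\neq0\}$ and $\{y\neq0\}$ through a substitution
\[
\Phi\colon z\mapsto z+t\,\frac s{xy^2}\,(1,0,0,0)+t^2s\,\eta,
\]
where $\eta$ is a linear combination of the eight basis classes.

To first order the divisor is unique, since $H^0(\cO_Y(-2,2))=0$. It is given by $F$ on $\{x\neq0\}$ and by $F+ts\,\partial_0f/y^2$ on $\{y\neq0\}$. Modulo $t^3$ we have
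\[
\Phi^*F-\Bigl(F+t\,\frac{s\,\partial_0f}{y^2}\Bigr)=t^2s\Bigl(\frac{s\,\partial_0^2f}{2xy^4}+\eta(F)\Bigr).
\]
The obstruction to extending the divisor is the class in $H^1(\cO_Y(-2,2))$ of the last bracket. This class is $\frac12\ell_0\,\partial_0^2f+J(\eta)$. By Step 1 it is nonzero for every $\eta$. So the hull of $\operatorname{Def}$ is $\CC[t]/(t^2)$.

\emph{Step 3: Conclusion.} By \eqref{van}, $H^1(T_{\PP^{15}}|_Y\otimes L)=0$. So the germ of $\cF_D$ at $[Y]$ is smooth over $\operatorname{Def}$. It is therefore nonreduced, and its reduction is smooth of dimension $h^0(T_{\PP^{15}}|_Y\otimes L)=16$. In particular there is one component through $[Y]$. By Proposition \ref{loctriv}(2), condition (C) fails.

Consider the subvarieties $[x_0+sa_0:\dots:x_{15}+sa_{15}](Y)$, for $a$ near $0$ in $\CC^{16}=H^0(H\otimes L)^{16}$. The differential of this family at $0$ is injective, because $H^0(T_Y\otimes L)=0$. So the family is dense in $\cF_{D,Y}$. Thus $V$ is a double for a dense set of $Y_2\in\cF_{D,Y}$.

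These doubles are smoothable by Theorem \ref{existence}. By Proposition \ref{loctriv}(3), they are singular points of both $\cT$ and the Hilbert scheme. All three properties are closed, so they hold for every admissible $Y_2\in\cF_{D,Y}$.
\end{proof}

\end{document}
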